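\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\graph}[1]{\mathcal G_{#1}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{On vectorial bent functions\\ with isomorphic translation designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extended-affine equivalent $(n,m)$-bent functions have isomorphic translation designs. Polujan and Pott showed that the converse fails for $m=1$ and all even $n\ge6$, verified by computer that it holds for $n=6$ and $m\ge2$, and asked whether it can fail for vectorial functions at all. We show that it fails for every $m$. More precisely, we determine all pairs $(n,m)$ for which some quadratic bent function shares its translation design with an inequivalent function. For $m\ge3$ these are the pairs with $n\ge6m$, and the pairs with $n\ge4m$ and $4\mid n$. For $m=2$ they are given by $n=12$ and $n\ge16$. In the opposite direction, we prove that every $(n,m)$-bent function with $n\le2m+2$, of any degree, is determined up to equivalence by its translation design. This extends the computational result from six variables to any number of variables. For each $m$, only finitely many values of $n$ remain undecided.
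\end{abstract}

\section{Introduction}

\IEEEPARstart{B}{ent} functions $F\colon\F_2^n\to\F_2^m$, introduced by Rothaus~\cite{Rothaus} for $m=1$ and studied by Nyberg~\cite{Nyberg} for arbitrary $m$, can be viewed both as cryptographic mappings and as relative difference sets. The first point of view leads to extended-affine equivalence (EA-equivalence). The second one attaches to $F$ a divisible design, namely the development $\dev(\graph F)$ of its graph, which is called the \emph{translation design} of $F$. Following~\cite{PP}, we call two functions \emph{isomorphic} if their translation designs are isomorphic. EA-equivalent functions are isomorphic, so invariants of the design can be used to tell functions apart. It is natural to ask how much information is lost in this way.

For Boolean functions the loss is known to occur. Edel and Pott~\cite{EP} found a quadratic and a cubic bent function in six variables whose supports have isomorphic developments. From this example Polujan and Pott~\cite[Theorem III.8]{PP} derived inequivalent but isomorphic Boolean bent functions for all even $n\ge6$. Recently, Hyun, Kwon, Wang and Wu~\cite{HKWW} and Wu, Wang and Hyun~\cite{WWH} studied the Boolean case further. The latter paper shows that functions of arbitrarily large degree can have the design of a quadratic function, which disproves a conjecture from~\cite{PP}.

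For vectorial functions, i.e.\ $m\ge2$, much less is known. A computer classification~\cite[Section IV]{PP} shows that isomorphic $(6,2)$- and $(6,3)$-bent functions are EA-equivalent, and \cite[Open Problem V.1]{PP} asks whether inequivalent but isomorphic vectorial bent functions exist. We are not aware of an earlier example, nor of a result that excludes such examples for some $n\ge8$.

Our first objective is to solve this problem and to give the exact answer when one of the two functions is quadratic. Let $\E$ be the set of pairs $(n,m)$ with $n$ even such that
\begin{equation}\label{eq:E}
\begin{cases}
n\ge6, & \text{if } m=1,\\
n=12\ \text{ or }\ n\ge16, & \text{if } m=2,\\
n\ge6m\ \text{ or }\ (n\ge4m \text{ and } 4\mid n), & \text{if } m\ge3.
\end{cases}
\end{equation}
We prove that some quadratic $(n,m)$-bent function is isomorphic to an EA-inequivalent function if and only if $(n,m)\in\E$ (Theorem~\ref{thm:quadratic}). Our second objective is to show that the behaviour in six variables is not an accident of small dimension. We prove that isomorphism and EA-equivalence coincide for all $(n,m)$-bent functions with $n\le2m+2$ (Theorem~\ref{thm:rigid}). This covers all bent functions with the largest possible number $m=n/2$ of outputs. No computer calculations are used. We do not decide the pairs outside $\E$ with $n\ge2m+4$ when neither function is quadratic.

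The necessary background is collected in Subsection~\ref{sec:prelim}. In Section~\ref{sec:quadratic} we describe the functions that are isomorphic to a quadratic one and show that inequivalent ones require $(n,m)\in\E$. In Section~\ref{sec:constructions} we construct examples for every pair in $\E$. Section~\ref{sec:rigid} deals with functions of arbitrary degree and $n\le2m+2$. Section~\ref{sec:summary} contains a summary and the remaining open cases.

\subsection{Preliminaries}\label{sec:prelim}

Throughout, $V=\F_2^n$ and $W=\F_2^m$ with $m\ge 1$. Vector spaces and linear maps are over $\F_2$ unless stated otherwise. We put $G=V\times W$ and $N=\{0\}\times W$. The \emph{graph} of $F\colon V\to W$ is $\graph F=\{(x,F(x)):x\in V\}$. The function $F$ is \emph{$(n,m)$-bent} if
\begin{equation}\label{eq:bent}
\Big|\sum_{g\in\graph F}(-1)^{\chi(g)}\Big|=2^{n/2}
\end{equation}
for every linear form $\chi$ on $G$ that does not vanish on $N$. Equivalently, for each $b\in G\setminus N$ there are exactly $2^{n-m}$ elements $g\in\graph F$ with $g+b\in\graph F$. We will often use \emph{Nyberg's bound}~\cite{Nyberg}: if an $(n,m)$-bent function with $n>0$ exists, then $n$ is even and $n\ge2m$. Functions $F,F'$ are \emph{EA-equivalent} if $F'=A_1\circ F\circ A_2+A_3$ with $A_1\in\GL(W)$, an affine permutation $A_2$ of $V$, and an affine map $A_3$.

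A function $F$ is \emph{quadratic} if its \emph{polar form}
\[
B(u,v)=F(u+v)+F(u)+F(v)+F(0)
\]
is bilinear. In this case $B$ is alternating, that is, $B(u,u)=0$, and hence symmetric. Every alternating bilinear map is the polar form of a quadratic function, which is unique up to affine terms. Two quadratic functions are EA-equivalent if and only if their polar forms are \emph{equivalent}, meaning that $B'(u,v)=A_1B(A_2u,A_2v)$ for invertible linear maps $A_1,A_2$.

\begin{definition}
An alternating bilinear map $B\colon V\times V\to W$ is a \emph{bent form} if $\lambda B$ is nondegenerate for every nonzero linear form $\lambda$ on $W$.
\end{definition}

A quadratic function is bent if and only if its polar form is bent. Thus a nonzero space that carries a $W$-valued bent form has even dimension at least $2m$.

The points of $\dev(\graph F)$ are the elements of $G$, and its blocks are the translates of $\graph F$. The point $(x,w)$ lies on the block $\graph F+(y,w')$ if and only if $w+w'=F(x+y)$. Let $F$ be bent. Then two distinct points lie on no common block exactly when they have the same $x$, and two distinct blocks are disjoint exactly when they have the same $y$. Hence every isomorphism respects the resulting \emph{point classes} and \emph{block classes}. We write $t_g$ for the translation by $g\in G$, and identify $N$ with the corresponding group of translations.

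\begin{lemma}\label{lem:iso}
Let $F$ and $F'$ be $(n,m)$-bent functions.
\begin{enumerate}
\item The automorphisms of $\dev(\graph F)$ that fix every point class and every block class are the elements of $N$.
\item $F$ and $F'$ are isomorphic if and only if there are $L\in\GL(W)$, permutations $\alpha,\beta$ of $V$ and maps $a,b\colon V\to W$ such that, for all $x,y\in V$,
\begin{equation}\label{eq:iso}
LF'(x+y)=F(\alpha(x)+\beta(y))+a(x)+b(y).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} After composition with an element of $N$, such an automorphism fixes a point $p$. Each block class contains exactly one block through $p$, so these blocks are fixed. A block meets each point class exactly once, so all points outside the class of $p$ are fixed. Repeating the argument with one of them in place of $p$, we see that all points are fixed.

\emph{2.} By the first part, an isomorphism from $\dev(\graph{F'})$ to $\dev(\graph F)$ conjugates $N$ to $N$, and so induces some $L\in\GL(W)$. It therefore has the form $(x,w)\mapsto(\alpha(x),Lw+a(x))$ on points and $(y,w')\mapsto(\beta(y),Lw'+b(y))$ on blocks. A pair of maps of this form is an isomorphism if and only if \eqref{eq:iso} holds.
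\end{proof}

\section{Translation designs of quadratic bent functions}\label{sec:quadratic}

In this section we show that a function isomorphic to a quadratic bent function is governed by a linear map and a commutative algebra. Nyberg's bound then restricts both of them. The link between abelian regular groups and commutative algebras is due to Caranti, Dalla Volta and Sala~\cite{CDS}, and such algebras were used in~\cite{WWH} to construct Boolean examples.

\begin{proposition}\label{prop:structure}
Let $F$ be a quadratic $(n,m)$-bent function with polar form $B$. A bent function is isomorphic to $F$ if and only if it is EA-equivalent to a function $F'$ satisfying
\begin{equation}\label{eq:cocycle}
F'(x+y)+F'(x)+F'(y)=B'(\alpha(x),\alpha(y)),
\end{equation}
where $\alpha$ is a permutation of $V$ with $\alpha(0)=0$, and $B'(u,v)=B(u,Mv)$ is alternating for some $M\in\GL(V)$. In this situation the product
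\[
u\circ v=\alpha\big(\alpha^{-1}(u)+\alpha^{-1}(v)\big)+u+v
\]
is bilinear and associative, $u\circ u=0$, and $B'(u\circ v,w)$ is symmetric in $u,v,w$.
\end{proposition}

\begin{proof}
We have $F(u+v)=B(u,v)+F(u)+F(v)+F(0)$. So \eqref{eq:cocycle} implies \eqref{eq:iso} with $\beta=M\alpha$ and $L=1$.

Conversely, assume \eqref{eq:iso}. Replacing $F'$ by $LF'+LF'(0)$ and changing $a$ and $b$, we obtain $F'(0)=0$ and
\[
F'(x+y)=B(\alpha(x),\beta(y))+a(x)+b(y).
\]
Adding constants to $\alpha$ and $\beta$ only changes $a$ and $b$, so we may assume $\alpha(0)=\beta(0)=0$. Substituting $x=0$ and $y=0$, we find that
\[
c(x,y):=F'(x+y)+F'(x)+F'(y)=B(\alpha(x),\beta(y)).
\]
Put $M=\beta\alpha^{-1}$. Since $c$ is symmetric, $B(u,Mv)=B(v,Mu)$. The right-hand side is linear in $v$ and $B$ is nondegenerate, so $M$ is linear. Since $c(x,x)=0$, the form $B'$ is alternating. This proves \eqref{eq:cocycle}.

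The expression $c(x+y,z)+c(x,z)+c(y,z)$ is the sum of the values of $F'$ at the seven nonempty subsums of $x,y,z$, so it is symmetric in $x,y,z$. By \eqref{eq:cocycle} it equals $B'(\alpha(x)\circ\alpha(y),\alpha(z))$. Hence $B'(u\circ v,w)$ is symmetric. It is linear in $w$, and therefore trilinear. As $B'$ is nondegenerate, $\circ$ is bilinear. Clearly $u\circ u=0$. Finally, the operation $u+v+u\circ v$ is the addition of $V$ transported by $\alpha$. Expanding its associative law gives the associativity of $\circ$.
\end{proof}

Note that $B'$ is again a bent form. The next lemma is the source of the thresholds $4m$ and $6m$.

\begin{lemma}\label{lem:nilpotent}
Let $B$ be a bent form on $V$. Let $J\colon V\to V$ be linear of rank $r>0$, with $J^2=0$ and $B(u,Ju)=0$ for all $u$. Then $r$ is even, $r\ge2m$, and either $n=2r$ or $n\ge2r+2m$.
\end{lemma}

\begin{proof}
Polarizing gives $B(Ju,v)=B(u,Jv)$. Hence, for every $\lambda\ne0$, the spaces $\ker J$ and $\im J$ are orthogonal to each other and of complementary dimension with respect to $\lambda B$, so each is the full orthogonal space of the other. It follows that $B(u,Jv)$ induces a bent form on $V/\ker J$, and that $B$ induces a bent form on $\ker J/\im J$. These spaces have dimensions $r$ and $n-2r$, and Nyberg's bound applies.
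\end{proof}

For $m=2$ we also need a special case of the classification of pairs of alternating forms, see Scharlau~\cite{Scharlau}. We include the short proof.

\begin{lemma}\label{lem:pencil}
Let $B_1,B_2\colon V\times V\to\F_2$ be alternating, with $B_1$ nondegenerate, and define $A$ by $B_2(u,v)=B_1(Au,v)$. Then the invariant factors of $A$ occur in equal pairs, and they determine $(B_1,B_2)$ up to a change of basis of $V$.
\end{lemma}

\begin{proof}
The map $A$ is self-adjoint for $B_1$. We have $B_1(A^iu,u)=0$ for all $i\ge0$, because this value equals $B_1(A^ju,A^ju)$ for $i=2j$ and $B_2(A^ju,A^ju)$ for $i=2j+1$. Thus cyclic subspaces are totally isotropic.

Let $g$ be the minimal polynomial of $A$ and let $\delta=\deg g$. Choose $u$ with annihilator $g$. Choose $v$ such that $B_1(A^iu,v)$ is $0$ for $i<\delta-1$ and $1$ for $i=\delta-1$. The values $B_1(A^iu,A^jv)=B_1(A^{i+j}u,v)$ depend only on $g$, and for $0\le i,j<\delta$ they form an invertible matrix. So the vectors $A^iu,A^iv$ with $0\le i<\delta$ are a basis of a nondegenerate $A$-invariant subspace with invariant factors $g,g$, on which both forms depend only on $g$. Its orthogonal complement is $A$-invariant, and we conclude by induction.
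\end{proof}

We can now treat the case of a nonzero product.

\begin{proposition}\label{prop:algebra}
Let $B$ be a bent form on $V$. Let $\circ$ be a nonzero bilinear associative product on $V$ such that $u\circ u=0$ and $B(u\circ v,w)$ is symmetric in $u,v,w$. Then $n\ge6m$ and $(n,m)\ne(14,2)$.
\end{proposition}

\begin{proof}
For $p\in V$ put $J_pu=p\circ u$. Then $J_p^2=0$ and $B(u,J_pu)=B(u\circ u,p)=0$. Suppose that $J_p$ has rank $r>0$. We have $p\in\ker J_p$. On the other hand $p\notin\im J_p$, since $p=p\circ v$ would give $p=p\circ v\circ v=0$. Hence $n\ne2r$, and Lemma~\ref{lem:nilpotent} yields $n\ge2r+2m\ge6m$.

Now let $(n,m)=(14,2)$. Then every nonzero $J_p$ has rank $4$. Write $B=(B_1,B_2)$ and define $A$ as in Lemma~\ref{lem:pencil}. Since $B_2$ and $B_1+B_2$ are nondegenerate, $A$ has no eigenvalue in $\F_2$. Each $J_p$ is self-adjoint for both $B_1$ and $B_2$, and so commutes with $A$. If $J_p\neq0$, apply Lemma~\ref{lem:pencil} to the forms $B_i(u,J_pv)$ on the $4$-dimensional space $V/\ker J_p$. It shows that the minimal polynomial of $A$ on this space has degree at most $2$, so it equals $f=X^2+X+1$. Thus $J_pf(A)=0$ for all $p$.

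Put $V_0=\ker f(A)^n$ and $V_1=\im f(A)^n$. Then $V$ is the orthogonal sum of $V_0$ and $V_1$, so $B$ is bent on both summands. Every $J_p$ preserves $V_0$ and vanishes on $V_1$. Therefore $\circ$ restricts to a nonzero product on $V_0$, and the first part of the proof gives $\dim V_0\ge12$. Nyberg's bound now forces $V_1=0$. So the characteristic polynomial of $A$ is $f^7$. This is impossible, because by Lemma~\ref{lem:pencil} it is a square.
\end{proof}

\begin{theorem}\label{thm:necessary}
Let $F$ be a quadratic $(n,m)$-bent function with $(n,m)\notin\E$. Then every bent function isomorphic to $F$ is EA-equivalent to $F$.
\end{theorem}

\begin{proof}
We use the notation of Proposition~\ref{prop:structure}. Proposition~\ref{prop:algebra}, applied to $B'$, shows that $\circ$ is zero. So $\alpha$ is linear, and $F'$ is quadratic with polar form equivalent to $B'$. It remains to show that $B'$ is equivalent to $B$.

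For $m=1$, all nondegenerate alternating forms on $V$ are equivalent. For $m=2$, the relation $B_2(u,v)=B_1(Au,v)$ implies $B_2'(u,v)=B_1'(Au,v)$, and Lemma~\ref{lem:pencil} applies.

Let $m\ge3$. Since $B'$ is alternating, $M$ is self-adjoint for $B$. As in the proof of Lemma~\ref{lem:pencil}, it follows that $B(u,Ju)=0$ for all $J\in\F_2[M]$. If $\F_2[M]$ contained some $J\ne0$ with $J^2=0$, then Lemma~\ref{lem:nilpotent} would give $(n,m)\in\E$. Hence $\F_2[M]$ is a product of fields of characteristic two, and $M=S^2$ for some invertible $S\in\F_2[M]$. Then $B'(u,v)=B(Su,Sv)$, as required.
\end{proof}

\section{Inequivalent but isomorphic vectorial bent functions}\label{sec:constructions}

In this section we show that both mechanisms from Section~\ref{sec:quadratic}, a nonzero product and a map $M$ that is not semisimple, do produce inequivalent functions. To adjust the number of variables we use, for $s\ge m$, the quadratic $(2s,m)$-bent function
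\[
H_s(z_1,z_2)=\pi(z_1z_2),\qquad z_1,z_2\in\F_{2^s},
\]
where $\pi\colon\F_{2^s}\to W$ is linear and surjective. For $s=0$ the summand $H_s$ is omitted.

The first construction carries the example of Edel and Pott~\cite{EP} over to $\F_{2^m}$. For $m=1$ the substitution below is the one in~\cite[Lemma III.1]{WWH}.

\begin{proposition}\label{prop:cubic}
Let $W=\F_{2^m}$, let $k\ge3$, and let $s=0$ or $s\ge m$. Let $c(y)=\sum_{i<j<l}c_{ijl}\,y_iy_jy_l$ with $c_{ijl}\in W$ not all zero. Then the $(2km+2s,m)$-bent functions
\[
F(x,y,z)=\sum_{i=1}^kx_iy_i+H_s(z),\qquad F'=F+c(y),
\]
where $x,y\in W^k$, are isomorphic but not EA-equivalent.
\end{proposition}

\begin{proof}
Both functions are bent, being direct sums of Maiorana--McFarland functions. Let $p(y)\in W^k$ be the vector of formal partial derivatives of $c$. Expanding each monomial gives
\[
c(y+y')+c(y)+c(y')=p(y)\cdot y'+p(y')\cdot y .
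\]
Hence \eqref{eq:cocycle} holds with $M=1$ and $\alpha(x,y,z)=(x+p(y),y,z)$. The functions are inequivalent because their algebraic degrees are $2$ and $3$.
\end{proof}

\begin{remark}
Fix $m$, let $n\ge8m$ be even, and take $k=\lfloor n/(2m)\rfloor-1$. There are $2^{m\binom k3}-1$ choices for $c$, while an EA-class has $2^{O(n^2)}$ members. So a single design arises from at least $2^{n^3/(48m^2)-O(n^2)}$ pairwise inequivalent $(n,m)$-bent functions.
\end{remark}

By Proposition~\ref{prop:algebra}, any example with $n<6m$ that involves a quadratic function consists of two quadratic functions. The degree cannot distinguish them, and we use the following invariant instead.

\begin{definition}
An alternating map $B\colon V\times V\to W$ is \emph{split} if there is a linear map $L\colon V\to V$ with
\[
B(Lu,v)+B(u,Lv)=B(u,v)\quad\text{for all }u,v\in V.
\]
\end{definition}

This property is preserved by equivalence of forms. The polar form of a function $(u,v)\mapsto C(u,v)$ with $C$ bilinear is split, by $L(u,v)=(u,0)$. An orthogonal sum is split if and only if all summands are split. Indeed, one takes the block diagonal map in one direction, and the diagonal blocks of $L$ in the other.

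\begin{proposition}\label{prop:nonsplit}
For all $t\ge m\ge3$ there is a quadratic $(2t,m)$-bent function whose polar form is not split.
\end{proposition}

\begin{proof}
Let $E=\F_{2^t}=\F_2(\theta)$, with absolute trace $\Tr$. Choose independent $\F_2$-linear forms $\ell_1,\ell_2$ on $E$ whose common kernel $R$ contains $1$ but no root of $X^2+X+1$. This is possible because $t\ge3$. Define $Q=(Q_1,\dots,Q_m)$ on $E^2$ by
\begin{align*}
Q_i(x,y)&=\Tr(\theta^{i-1}xy)\qquad(i\ne3),\\
Q_3(x,y)&=\Tr(\theta^2xy)+\ell_1(y)\ell_2(y).
\end{align*}
Every nonzero component of $Q$ is a Maiorana--McFarland function, so $Q$ is bent.

Let $b((x,y),(x',y'))=xy'+x'y$, and let $\gamma$ be the polar form of $(x,y)\mapsto\ell_1(y)\ell_2(y)$. The radical of $\gamma$ is $E\times R$. Suppose that $L$ splits the polar form of $Q$, and put
\[
\Delta(u,v)=b(Lu,v)+b(u,Lv)+b(u,v).
\]
The first two coordinates give $\Tr\Delta=\Tr(\theta\Delta)=0$. Therefore
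\[
0=\Tr\big(\Delta(\theta u,v)+\theta\Delta(u,v)\big)=\Tr b(L\theta u+\theta Lu,v)
\]
for all $u,v$. So $L$ commutes with $\theta$ and is $E$-linear. Then $\Delta$ is $E$-bilinear with zero trace, and hence $\Delta=0$. The third coordinate now reads
\begin{equation}\label{eq:gamma}
\gamma(Lu,v)+\gamma(u,Lv)=\gamma(u,v).
\end{equation}
In particular, $L$ maps the radical $E\times R$ into itself. Write the second coordinate of $L(x,y)$ as $c'x+cy$ with $c,c'\in E$. Then $c'E\subseteq R$, so $c'=0$, and moreover $cR\subseteq R$. Thus $E/R$ is a vector space of order $4$ over $\F_2(c)$, which gives $c^4=c$. As $c=c\cdot1\in R$, the choice of $R$ forces $c\in\F_2$. But then the left-hand side of \eqref{eq:gamma} vanishes identically, while $\gamma\ne0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:swap}
Let $Q$ be a quadratic $(2t,m)$-bent function whose polar form $C$ is not split, and let $s=0$ or $s\ge m$. Then
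\begin{align*}
F(u,v,z)&=Q(u)+Q(v)+H_s(z),\\
F'(u,v,z)&=C(u,v)+H_s(z)
\end{align*}
are isomorphic but EA-inequivalent $(4t+2s,m)$-bent functions.
\end{proposition}

\begin{proof}
The function $F$ is a direct sum of bent functions. Let $B$ be its polar form and let $M(u,v,z)=(v,u,z)$. The polar form of $F'$ is $B'=B(\cdot,M\cdot)$. Hence $F'$ is bent, and \eqref{eq:cocycle} holds with $\alpha$ the identity. The form $B'$ is split. The form $B$ is not split, since it has $C$ as an orthogonal summand.
\end{proof}

\begin{example}
Let $\F_8=\F_2(\theta)$ and write $y=y_0+y_1\theta+y_2\theta^2$. The function
\[
Q(x,y)=\big(\Tr(xy),\ \Tr(\theta xy),\ \Tr(\theta^2xy)+y_1y_2\big)
\]
is as in Proposition~\ref{prop:nonsplit}, with $R=\F_2$. So $Q(u)+Q(v)$ and $Q(u+v)+Q(u)+Q(v)$ are inequivalent but isomorphic $(12,3)$-bent functions.
\end{example}

Combining the two constructions, we obtain our first main result.

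\begin{theorem}\label{thm:quadratic}
There exist isomorphic but EA-inequivalent $(n,m)$-bent functions, at least one of which is quadratic, if and only if $(n,m)\in\E$. In particular, for every $m\ge1$ and every even $n\ge 8m$, and for every $m\ge 3$ and every even $n\ge6m$, isomorphism is strictly coarser than EA-equivalence.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:necessary}. Proposition~\ref{prop:cubic} with $k=3$ gives examples for $n=6m$ and for all even $n\ge8m$. This covers $\E$ for $m\le2$. For $m\ge3$ we use Propositions~\ref{prop:nonsplit} and~\ref{prop:swap}. The choice $s=0$, $t\ge m$ gives all $n\ge4m$ divisible by $4$. The choice $t=m$, $s\ge m$ gives all even $n\ge6m$.
\end{proof}

\section{Translation designs of bent functions with many outputs}\label{sec:rigid}

We now drop all assumptions on the degree. Our approach is to compare the regular subgroups of the automorphism group of the design. The reduction to a conjugacy question is Babai's criterion~\cite{Babai} adapted to our setting. The idea of comparing two translation groups inside a Sylow $2$-subgroup was used for quadratic APN functions and dual hyperovals by Yoshiara~\cite{Yoshiara} and by Dempwolff and Edel~\cite{DE}.

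\begin{definition}
Let $F$ be bent. A \emph{translation group} of $\dev(\graph F)$ is an elementary abelian group of automorphisms that contains $N$ and acts regularly on the points and on the blocks. The \emph{natural} translation group is $T=\{t_g:g\in G\}$.
\end{definition}

By Lemma~\ref{lem:iso}, isomorphisms of designs carry translation groups to translation groups.

\begin{lemma}\label{lem:sylow}
Suppose that $F$ and $F'$ are isomorphic but EA-inequivalent $(n,m)$-bent functions. Then there is a bent function $F_1$, isomorphic to $F$, whose design has a translation group $T'\ne T$ such that $T$ and $T'$ normalize each other.
\end{lemma}

\begin{proof}
Let $\iota\colon\dev(\graph{F'})\to\dev(\graph F)$ be an isomorphism. Suppose that $\iota T\iota^{-1}$ is conjugate to $T$ in the automorphism group of $\dev(\graph F)$. Then we may assume that $\iota$ normalizes $T$, so that $\iota$ is an affine permutation of $G$. It permutes the cosets of $N$ and maps $\graph{F'}$ to a translate of $\graph F$. This is an EA-equivalence, contrary to the assumption.

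So $\dev(\graph F)$ has two nonconjugate translation groups. By Sylow's theorem, there are distinct translation groups $T_1,T_2$ that generate a $2$-group $P$. If both are normal in $P$, they normalize each other. Otherwise assume that the normalizer $P_1$ of $T_1$ in $P$ is a proper subgroup. Since $P$ is a $2$-group, some $g\in P\setminus P_1$ normalizes $P_1$. Then $T_1$ and $gT_1g^{-1}$ are distinct normal subgroups of $P_1$, and we replace $T_2$ by $gT_1g^{-1}$. In both cases $T_1$ and $T_2$ normalize each other.

Finally, identify the points with the elements of $T_1$, and $T_1$ with $V\times W$ in such a way that $N=\{0\}\times W$. A block meets every coset of $N$ exactly once, so it is the graph of a function $F_1$, and the blocks are its translates. Two points in different classes lie on $2^{n-m}$ common blocks, so $F_1$ is bent.
\end{proof}

In the rest of this section we consider subspaces $Z$ with $N\subseteq Z\subseteq G$. We write $Y=G/Z$, and $\bar x\in Y$ for the coset of $x\in G$. We put $k=\dim Y$ and $d=n-k$. Then $Z=V_0\times W$ with $\dim V_0=d$, and every coset of $Z$ contains exactly $2^d$ points of the graph of a function.

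\begin{proposition}\label{prop:trichotomy}
Let $F$ be $(n,m)$-bent, and let $T'\ne T$ be a translation group of $\dev(\graph F)$ such that $T$ and $T'$ normalize each other. Then $F$ is quadratic, or $n\ge4m$, or the following holds.
\begin{itemize}
\item[$(\dagger)$] There are a subspace $Z\supseteq N$, a nonzero alternating bilinear map $\star\colon Y\times Y\to Z$ and a linear map $\varepsilon\colon Y\to Z$ such that
\[
x+a\star\bar x+\varepsilon(a)\in\graph F\quad\text{for all }x\in\graph F,\ a\in Y.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z=\{z\in G:t_z\in T'\}$. Then $N\subseteq Z\ne G$. For $a\in G$ let $\tau_a\in T'$ be the element that maps $0$ to $a$. It normalizes $T$, so
\[
\tau_a(x)=x+a+a*x
\]
with $a*x$ linear in $x$. The relations $\tau_a\tau_b(0)=\tau_b\tau_a(0)$ and $\tau_a^2(0)=0$ show that $*$ is symmetric, bilinear and alternating. The commutator of $\tau_a$ and $t_x$ is $t_{a*x}$, and it lies in $T\cap T'$. So $*$ takes its values in $Z$. Also, $a*G=0$ if and only if $a\in Z$. Thus $*$ may be regarded as an alternating map $Y\times Y\to Z$ with zero radical.

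The set $\tau_a(\graph F)$ is a block, and no nontrivial translation fixes a block. So for each $a\in Y$ there is a unique $e(a)\in G$ such that
\[
\sigma_a(x)=x+a*\bar x+e(a)
\]
maps $\graph F$ onto itself. The maps $\sigma_a\sigma_b$ and $\sigma_{a+b}$ have the same linear part, so they are equal. This gives
\begin{equation}\label{eq:e}
e(a+b)=e(a)+e(b)+a*Kb,\qquad Kb:=\overline{e(b)}.
\end{equation}
Reducing modulo $Z$ shows that $K\colon Y\to Y$ is linear. Since $e(0)=0$, equation \eqref{eq:e} also gives $a*Ka=0$. Hence $K$ is self-adjoint for $*$, and $a*La=0$ for every $L\in\F_2[K]$.

\emph{Case 1: $K$ is singular.} Choose $L\in\F_2[K]$ with $L\ne0$ and $KL=0$. Put $a\star b=La*b$ and $\varepsilon(a)=e(La)$. The map $\star$ is alternating, and it is nonzero because $*$ has zero radical. Since $KL=0$, the map $\varepsilon$ takes its values in $Z$, and it is linear by \eqref{eq:e}. The maps $\sigma_{La}$ preserve $\graph F$, so $(\dagger)$ holds.

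\emph{Case 2: $K$ is invertible.} Let $D_0=\graph F\cap Z$, which is the graph of the restriction of $F$ to $V_0$. On $Z$ the map $\sigma_a$ is the translation by $e(a)$, and it sends $Z$ to the coset $Ka$. So $\graph F$ is the disjoint union of the sets $D_0+e(a)$, $a\in Y$. For a linear form $\chi$ on $G$ that does not vanish on $N$, \eqref{eq:bent} becomes
\[
\Big|\sum_{x\in D_0}(-1)^{\chi(x)}\Big|\cdot\Big|\sum_{a\in Y}(-1)^{\chi(e(a))}\Big|=2^{n/2}.
\]
Add to $\chi$ the forms that vanish on $Z$. This leaves the first factor unchanged, and it adds every linear form on $Y$ to $\chi(e(a))$ exactly once. By Parseval's identity the second factor equals $2^{k/2}$, and so the first one equals $2^{d/2}$.

Consequently, the $W$-coordinate $e_W$ of $e$ is a $(k,m)$-bent function, and the restriction of $F$ to $V_0$ is $(d,m)$-bent. If $d>0$, Nyberg's bound gives $n=k+d\ge4m$. If $d=0$, then $Y=V$ and $F(Ka)=F(0)+e_W(a)$, so $F$ is quadratic by \eqref{eq:e}.
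\end{proof}

It remains to show that $(\dagger)$ needs enough variables.

\begin{proposition}\label{prop:core}
If an $(n,m)$-bent function $F$ with $m\ge2$ satisfies $(\dagger)$, then $n\ge2m+4$.
\end{proposition}

\begin{proof}
For $y\in Y$ consider the linear map
\[
\varphi_y\colon Y\to Z,\qquad\varphi_y(a)=a\star y+\varepsilon(a).
\]
Let $U_y$ be its image and let $u(y)=\dim U_y$. Let $D_y$ be the part of $\graph F$ in the coset $y$. By $(\dagger)$ we have $D_y+U_y=D_y$. Hence $U_y\cap N=0$, and $u(y)\le\min(k,d)$. Since $\star$ is alternating,
\begin{equation}\label{eq:sym}
\varphi_{y+a}(a)=\varphi_y(a).
\end{equation}

Suppose that $b\in U_y$ is nonzero. There are $2^{k-u(y)}$ elements $a$ with $\varphi_y(a)=b$. They are nonzero, and by \eqref{eq:sym} each of them satisfies $b\in U_{y+a}$. So $b$ lies in $U_{y'}$ for more than $2^{k-u(y)}$ cosets $y'$. Each such coset contains $2^d$ points $x\in\graph F$ with $x+b\in\graph F$, and there are only $2^{n-m}$ such points in total. Thus $2^{k-u(y)}<2^{k-m}$. We have shown that
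\[
u(y)=0\quad\text{or}\quad u(y)\ge m+1 .
\]
Since $\star\ne0$, some $U_y$ is nonzero, and so $k,d\ge m+1$. If $k\ge m+2$, then $n\ge2m+3$, and we are done because $n$ is even.

Assume that $k=m+1$. Then every $\varphi_y$ is zero or injective. If some $\varphi_y$ is zero, then \eqref{eq:sym} shows that no $\varphi_{y+a}$ is injective. In that case all these maps are zero, which contradicts $\star\ne0$. Hence $u(y)=k$ for all $y$.

Fix a nonzero linear form $\lambda$ on $N$. It has $2^d$ extensions $\chi$ to $Z$, and for each $y$ exactly $2^{d-k}$ of them vanish on $U_y$. So there are exactly $2^d$ pairs $(\chi,y)$ with $\chi(U_y)=0$. Every $\chi$ occurs in at least one pair. Indeed, otherwise for any extension $\tilde\chi$ of $\chi$ to $G$ the sum of $(-1)^{\tilde\chi(x)}$ over each $D_y$ would vanish, contradicting \eqref{eq:bent}. Therefore every $\chi$ occurs in exactly one pair.

The set of $y$ with $\chi(U_y)=0$ is a coset of the radical of the alternating form $\chi(a\star b)$, so this form is nondegenerate. Now let $\chi$ run over the nonzero forms on $Z=V_0\times W$ that vanish on $V_0$. We see that the $W$-coordinate of $\star$ is a bent form on $Y$. Nyberg's bound gives $m+1\ge2m$, which is false for $m\ge2$.
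\end{proof}

This leads to our second main result.

\begin{theorem}\label{thm:rigid}
Let $F$ and $F'$ be $(n,m)$-bent functions with $n\le2m+2$, that is, $m\in\{n/2-1,\,n/2\}$. The following are equivalent.
\begin{enumerate}
\item $F$ and $F'$ are EA-equivalent.
\item $\dev(\graph F)$ and $\dev(\graph{F'})$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
An EA-equivalence is a special case of \eqref{eq:iso}, so the first statement implies the second. For the converse, note that $(n,m)\notin\E$. If $m=1$, then $n\le4$, so $F$ is quadratic by~\cite{Rothaus} and Theorem~\ref{thm:necessary} applies.

Let $m\ge2$, so that $n<4m$. Suppose that $F$ and $F'$ are isomorphic but inequivalent, and take $F_1$ from Lemma~\ref{lem:sylow}. By Propositions~\ref{prop:trichotomy} and~\ref{prop:core}, the function $F_1$ is quadratic. By Theorem~\ref{thm:necessary}, both $F$ and $F'$ are EA-equivalent to $F_1$, a contradiction.
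\end{proof}

\begin{remark}
For $n=6$ we recover the result of~\cite{PP} on $(6,2)$- and $(6,3)$-bent functions, without using their classification. The pair $(n,m)=(6,1)$ shows that $2m+2$ cannot be replaced by $2m+4$ for all $m$.
\end{remark}

\section{Summary and concluding remarks}\label{sec:summary}

We have seen that the translation design of a vectorial bent function may or may not determine the function, depending on how large $m$ is compared with $n$. The following table records whether isomorphism implies EA-equivalence for $(n,m)$-bent functions.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Parameters & One function quadratic & All functions\\ \hline
$n\le2m+2$ & Yes & Yes\\ \hline
$(n,m)\in\E$ & No & No\\ \hline
All other pairs & Yes & Open\\ \hline
\end{tabular}
\end{center}

The last row consists of $(8,2)$, $(10,2)$, $(14,2)$ and, for $m\ge3$, the pairs with $2m+4\le n<4m$ and those with $4m<n<6m$ and $n\equiv2\pmod4$. For example, for $m=3$ only $n=10$ and $n=14$ are undecided. We close with two questions that we could not answer.

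\begin{openproblem}
Is $\E$ exactly the set of pairs $(n,m)$ for which isomorphic but EA-inequivalent bent functions exist? By Theorem~\ref{thm:necessary}, a counterexample must have a design that does not come from any quadratic function.
\end{openproblem}

\begin{openproblem}
Does $(\dagger)$ imply $n\ge4m$? Proposition~\ref{prop:core} gives this for $m=2$. A positive answer would extend Theorem~\ref{thm:rigid}, with the same proof, to all $n<4m$. By Theorem~\ref{thm:quadratic}, this bound would be best possible for every $m\ge3$.
\end{openproblem}

\end{document}
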